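\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
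\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Err}{Err}

\begin{document}
\title[The sharp rate for primitive rational points]{The sharp rate of equidistribution of primitive rational points on expanding horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler, Mozes, Shah and Shapira proved that the primitive rational points of denominator $k$ on an expanding horosphere in $\SL_{m+n}(\R)/\SL_{m+n}(\Z)$ equidistribute jointly. For $m>n$ and $m\ge4$ we show that the error for smooth compactly supported test functions is $O(k^{-n(m-n)/m+\eps})$, and that this is false with $\eps=0$. The best previous exponent was $\frac12\min(n,m-n)$. For $m=3$ we raise the exponent from $1/2$ to $9/14$ and show that it cannot exceed $2/3$.
\end{abstract}
\maketitle

\section{Main results}

\subsection{The main theorem}
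Fix integers $m>n\ge1$ with $m\ge3$, and put $d=m+n$. Write $X_j=\SL_j(\R)/\SL_j(\Z)$, with identity coset $x_0$. In $\SL_d(\R)$ consider
\[
U=\left\{\smat{I_m&0\\ t&I_n}\right\},\qquad
H=\left\{\smat{h&v\\0&I_n}:h\in\SL_m(\R)\right\},\qquad
a(y)=\smat{y^{-n/m}I_m&0\\0&yI_n},
\]
and let $x_t=\smat{I&0\\t&I}x_0$. The orbits $Ux_0$ and $Hx_0$ carry invariant probability measures $\mathbf m_{Ux_0}$ and $\mathbf m_{Hx_0}$.

Let $\cR_k$ be the set of \emph{$k$-primitive} matrices, that is, of those $u\in\Mat_{n\times m}(\Z/k)$ whose columns generate $(\Z/k)^n$. For such $u$ the point $a(k)x_{u/k}$ lies in $Hx_0$. For a function $f$ on $Ux_0\times Hx_0$ set
\[
\Err_k(f)=\frac1{|\cR_k|}\sum_{u\in\cR_k}f\bigl(x_{u/k},a(k)x_{u/k}\bigr)-\int f\,d(\mathbf m_{Ux_0}\times\mathbf m_{Hx_0}).
\]
The main theorem of Einsiedler, Mozes, Shah and Shapira \cite{EMSS} says that $\Err_k(f)\to0$ for continuous compactly supported $f$. Rates for $n=1$ were found by Lee and Marklof \cite{LM} (for $m=2$) and by El-Baz, Huang and Lee \cite{EHL}. The strongest result we know of is due to El-Baz, Lee and Str\"ombergsson \cite{ELS}: if $f$ has sufficiently many bounded derivatives, then
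\begin{equation}\label{els}
\Err_k(f)\ll_{f,\eps}k^{-\frac12\min(n,m-n)+\eps}.
\end{equation}

Let $\theta_3$ be an admissible exponent towards the Ramanujan conjecture for cusp forms of level one on $\GL_3$. By Kim and Sarnak \cite{KS} one may take $\theta_3=5/14$. Put
\[
\vartheta=\frac{n(m-n)}m,\qquad
\vartheta_*=\begin{cases}\vartheta&\text{if }m\ge4,\\ \min(2/3,\,1-\theta_3)&\text{if }m=3.\end{cases}
\]
We write $\|f\|_{C^\kappa}$ for the sum of the supremum norms of the Lie derivatives of $f$ of order at most $\kappa$.

\begin{theorem}\label{main}
For every $\eps>0$ there is $\kappa$ with the following property. If $\Omega\subset Ux_0\times Hx_0$ is compact and $f$ is smooth and supported in $\Omega$, then for all $k\ge1$
\[
|\Err_k(f)|\ll_{m,\Omega,\eps}\|f\|_{C^\kappa}\,k^{-\vartheta_*+\eps}.
\]
\end{theorem}

\begin{theorem}\label{sharp}
There is $f\in C_c^\infty(Ux_0\times Hx_0)$ with $\limsup_{k\to\infty}k^{\vartheta}|\Err_k(f)|=\infty$.
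\end{theorem}

So for $m\ge4$ the optimal exponent is $n(m-n)/m$, and the factor $k^\eps$ cannot be dropped. This exponent is $2\max(n,m-n)/m$ times the one in \eqref{els}. It is therefore larger unless $m=2n$, in which case Theorem~\ref{sharp} shows that \eqref{els} was already best possible. For $n=1$ and $m\ge4$ the exponent rises from $1/2$ to $1-1/m$.

\begin{remark}
For $m=3$ a gap remains between $9/14$ and $2/3$. It would close if $\theta_3\le1/3$ were known (see Remark~\ref{gl3}). We add nothing to \cite{ELS} when $m=2$ or $m=n$. Also, \eqref{els} does not require compact support and uses fewer derivatives than we do.
\end{remark}

The exponent in \eqref{els} comes from the $L^2$-norm of a Hecke operator, estimated by Clozel, Oh and Ullmo \cite{COU}. To pass it we combine the classification of M\oe glin and Waldspurger \cite{MW1} with Rogers' second moment formula \cite{Ro}. The classification was used in related counting problems by Jana and Kamber \cite{JK} and by Blomer and Lutsko \cite{BL}, and the latter also single out the Epstein zeta function. For Siegel transforms as Eisenstein series, and for their adjoints, see \cite{KY,Sk}. The Fourier expansion we start from is that of \cite{LM,EHL,ELS}.

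\subsection{An application}
Let $n=1$. For a primitive vector $(u,k)\in\Z^{m+1}$ with $k>0$, let $[\Lambda_{(u,k)}]\in\SO_m(\R)\backslash X_m$ be the shape of the lattice $\Lambda_{(u,k)}$ of integer vectors orthogonal to it. The following is a smoothed quantitative form of the theorem on shapes in \cite{EMSS}.

\begin{corollary}\label{shapes}
Let $\chi\in C_c^\infty(\R^m)$, and let $\varphi\in C_c^\infty(X_m)$ be $\SO_m(\R)$-invariant. Then
\[
\frac1{|\cR_k|}\sum_{\substack{u\in\Z^m\\ \gcd(u,k)=1}}\chi(u/k)\,\varphi([\Lambda_{(u,k)}])=\int_{\R^m}\chi\int_{X_m}\varphi+O_{\chi,\varphi,\eps}(k^{-\vartheta_*+\eps}).
\]
\end{corollary}

\section{Outline and initial steps}

\subsection{Coordinates and a motivating example}
Throughout,
\[
s=k^{n/m},\qquad R=k/s,\qquad\text{so that}\qquad k^{-\vartheta}=R^{-n}=k^{-n}s^n .
\]
We view $X_m$ as the space of unimodular lattices of column vectors, so that $x_0=\Z^m$. Dual lattices consist of row vectors. We identify $\smat{h&v\\0&I}x_0$ with the pair $(x,v)$, where $x=h\Z^m$ and the columns of $v$ are taken modulo $x$.

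From now on $u$ is a uniformly random element of $\cR_k$, and $\E$ and $\Prob$ refer to it unless we say otherwise. Congruences are modulo $k$ by default. Let
\[
L=\{z\in\Z^m:uz\equiv0\},
\]
and let $v\in\Mat_{m\times n}(\Z)$ satisfy $uv\equiv I$. The columns of $v$ are unique modulo $L$. The proof of the Basic Lemma in \cite[\S2]{EMSS} shows that
\[
a(k)x_{u/k}=(L/s,\,v/s).
\]
Let $L^\sharp=kL^*$. This lattice is spanned by the rows of $u$ and $k\Z^m$, and has index $R^m$ in $\Z^m$. We have $(L/s)^*=L^\sharp/R$, and $w\equiv(wv)u$ for $w\in L^\sharp$.

To see where $\vartheta$ comes from, suppose that $s$ is an integer dividing $k$. Then $L/s$ contains the basis vector $e_1$ exactly when the first column of $u$ vanishes modulo $R$. This has probability about $R^{-n}$, whereas it is a null event in $X_m$. In \S\ref{secsharp} we show that smooth functions detect this bias.

\subsection{A basic reduction and the structure of the proof}\label{reduction}
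Fix $\eps>0$, small in terms of $m$, and let $k$ be large. We write $A\lesssim B$ if $A\le Ck^{C'\eps}B$, where $C'$ depends only on $m$, and $C$ only on $m,\eps,\Omega$. We use $|\cdot|$ for the supremum norm of vectors and matrices, and $e(z)=e^{2\pi iz}$.

Consider pairs $(x,M)$ in which $x\in X_m$ and $M$ is an $n\times m$ matrix with rows in $x^*$. The group $\SL_m(\R)$ acts on them by $(gx,Mg^{-1})$.

\begin{definition}
A function $\Phi(x,M)$ is \emph{tame} if it is smooth along orbits, its Lie derivatives of order at most $10m^2$ are $\lesssim1$, and it vanishes unless $|M|\lesssim1$ and all nonzero vectors of $x$ have length $\gtrsim1$. We use the same word for functions of pairs $(x,\omega)$ with $\omega$ a primitive vector of $x^*$.
\end{definition}

On the support of a tame function the nonzero vectors of $x^*$ also have length $\gtrsim1$. Hence only $\lesssim1$ matrices $M$ occur for each $x$.

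Normalize $\|f\|_{C^\kappa}=1$ and expand
\[
f(x_t,(x,v))=\sum_{N\in\Mat_{m\times n}(\Z)}\sum_M\hat f_N(x,M)\,e\bigl(\tr(tN)+\tr(Mv)\bigr).
\]
Integration by parts gives $\hat f_N(x,M)\ll(1+|N|+|M|)^{-\kappa}$, and $x$ stays in a compact set. If $\kappa$ is large, we may therefore discard $|N|>k^\eps$ and cut off smoothly at $|M|\asymp k^\eps$, with an error $O(k^{-m})$. Lie derivatives of $\hat f_N$ are Fourier coefficients of Lie derivatives of $f$, so the truncated coefficients are tame.

The term $N=0$, $M=0$ is an average over Hecke points, and its limit is $\int f$. It is treated in Theorem~\ref{hecke}. What remains is a sum of $\lesssim1$ expressions
\begin{equation}\label{S}
S(N,\Phi)=\E\sum_{w\in(L^\sharp)^n}\Phi(L/s,w/R)\,e\Bigl(\frac{\tr(uN)+\tr(wv)}k\Bigr),
\end{equation}
where $w$ is an $n\times m$ matrix with rows in $L^\sharp$. Here $|N|\lesssim1$, $\Phi$ is tame, and $\Phi(\cdot,0)=0$ if $N=0$. We will show that $|S(N,\Phi)|\lesssim R^{-n}$ by splitting according to the rank of $w$ over $\mathbb Q$.

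\begin{enumerate}
\item[Step 1.] Rank zero, using Ramanujan sums.
\item[Step 2.] Rank at least two, using Parseval's identity.
\item[Step 3.] Rank one, when $N$ is not aligned with $w$.
\item[Step 4.] Rank one, in the aligned case.
\end{enumerate}

\subsection{The method of proof}
We use no deep bounds for matrix Kloosterman sums. Steps 1--3 rest on averaging over $\GL_n(\Z/k)$ and on a counting lemma proved in \S\ref{seccount}. In Step 4 the Weil bound modulo $k$ gives only $k^{1/2-n}$, which in general is too weak. We then fix one coordinate $r$ of the frequency. The remaining sum is an instance of the original problem with $(m,n,k)$ replaced by roughly $(m-1,1,r)$, and it gives a second saving. This is the subject of \S\ref{secorbit}. The Hecke term is studied in \S\ref{sechecke}, and the four steps are carried out in \S\ref{secproof}.

We will often substitute $u\mapsto\delta u\gamma$, where $\delta\in\GL_n(\Z)$ and $\gamma\in\SL_m(\Z)$ have entries $\lesssim1$. This replaces $N$ by $\gamma N\delta$, and $\Phi$ by another tame function. We call it a \emph{change of basis}. The matrices needed to put an integer matrix in echelon form can be chosen of polynomial size, so they are admissible.

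\subsection{Elementary estimates}
We write $\ord$ for the order of an element in an abelian group, $\tau(k)$ for the number of divisors, and $\cont(z)$ for the index of $\Z z$ in its saturation, with $\cont(0)=1$. Let $\Kl_q(\alpha,\beta)$ be the mean of $e((c\alpha+c^{-1}\beta)/q)$ over $c\in(\Z/q)^\times$. Weil's bound \cite[Cor.~11.12]{IK} gives
\begin{equation}\label{weil}
|\Kl_q(\alpha,\beta)|\lesssim(\gcd(\alpha,q)/q)^{1/2}\qquad(q\lesssim k).
\end{equation}

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(a)] The restriction of $u$ to a subgroup $\Sigma<(\Z/k)^m$ takes any given value with probability $\ll|\Sigma|^{-n}$. For $0\ne z\in\Z^m$,
\[
\E\ord(uz)^{-n}\ll\tau(k)(\cont(z)/k)^n .
\]
This holds for all $m>n\ge1$ and all $k$. In particular it holds for a subset of the rows of $u$, with $n$ replaced by their number.
\item[(b)] For $j\le m$ and $Z\in\Mat_j(\Z/k)$, the mean of $e(\tr(gZ)/k)$ over $g\in\GL_j(\Z/k)$ has absolute value $\lesssim\ord(Z)^{-j}$.
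\end{enumerate}
\end{lemma}
\begin{proof}
(a) The proportion of $k$-primitive matrices is $\prod_{p\mid k}\prod_{i=m-n+1}^m(1-p^{-i})\gg1$. A uniformly random matrix restricts to a uniformly random homomorphism on $\Sigma$, and there are $|\Sigma|^n$ of these. For the second claim, bound the expectation by $\sum_{q\mid k}q^{-n}\Prob(u\,qz\equiv0)$ and use $\ord(qz)\ge k/(q\cont(z))$.

(b) We may assume that $k=\ord(Z)$ and that this is a prime power $p^e>1$. If $e\ge2$, translating $g$ by multiples of $p^{e-1}$ shows that the mean is zero. If $e=1$, we may take $Z=\operatorname{diag}(1,\dots,1,0,\dots,0)$. Fix all rows of $g$ but the first. The mean over the first row vanishes unless the other rows span the hyperplane with first coordinate zero, and then it has absolute value $1/(p-1)$. This case has probability $(p-1)/(p^j-1)$.
\end{proof}

We also use the local Sobolev inequality. For smooth $\varphi$ on $X_j$, it bounds $|\varphi(x_0)|$ by the $L^1$-norms, and hence by the $L^2$-norms, of the Lie derivatives of $\varphi$ of order at most $j^2$.

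\section{Counting short vectors}\label{seccount}
Let $m=a+b$ with $a,b\ge1$. Write row vectors as $w=(\xi,w')$, and call $\xi\in\Z^a$ the \emph{head} of $w$. The group
\[
\Gamma_a=\left\{\smat{I_a&t\\0&h}\right\}<\SL_m(\Z)
\]
acts on rows by $(\xi,w')\mapsto(\xi,\xi t+w'h)$.

\begin{lemma}\label{count}
Let $\cL<\Z^m$ be a random subgroup of finite index, taking finitely many values, whose law is $\Gamma_a$-invariant. Assume that $\cL\cap(0\times\Z^b)$ always has index $I$ in $\Z^b$. Let $K\ge1$.
\begin{enumerate}
\item[(a)] The expected number of nonzero $w\in\cL$ with $|w|\le K$ and a given head is $\ll K^b/I$.
\item[(b)] The expected number of linearly independent pairs $w_1,w_2\in\cL$ with $|w_i|\le K$ and given heads $(\xi_1,\xi_2)\ne(0,0)$ is $\ll(K^b/I)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that the $j$ given heads ($j=1$ or $2$) are independent. They form a matrix $\xi$, and we may assume $|\xi|\le K$. The function $P(w')=\Prob((\xi,w')\in\cL^j)$ on $\Mat_{j\times b}(\Z)$ has mean value at most $I^{-j}$. It is periodic under $\xi\Mat_{a\times b}(\Z)$, a lattice of full rank generated by vectors of length at most $K$. So its sum over any ball of radius $O(K)$ is $\ll(K^b/I)^j$.

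Next consider (a) with $\xi=0$. The case $b=1$ is trivial. For $b\ge2$ the probability that $(0,w')\in\cL$ depends only on $c=\cont(w')$; call it $P_c$. Vectors of content $c$ have density $c^{-b}/\zeta(b)$, so $\sum_cP_cc^{-b}=\zeta(b)/I$. The expected number is $\ll\sum_cP_c(K/c)^b\ll K^b/I$.

There remains (b) with $\xi_i=\beta_i\xi_*$, where $\xi_*\ne0$ and $\beta\in\Z^2$ is primitive. Choose integers with $\alpha_1\beta_1+\alpha_2\beta_2=1$ and put
\[
w_0=\beta_2w_1-\beta_1w_2,\qquad w_*=\alpha_1w_1+\alpha_2w_2 .
\]
Then $w_0$ is nonzero, has head $0$, and satisfies $|w_0|\ll|\beta|K$. We have $w_1=\beta_1w_*+\alpha_2w_0$ and $w_2=\beta_2w_*-\alpha_1w_0$. So for given $w_0$ the vector $w_*$ lies in a ball of radius $O(K/|\beta|)$, and its head $\xi_*$ has $|\xi_*|\le K/|\beta|$. The elements of $\Gamma_a$ with $h=I$ fix $w_0$. The first argument therefore gives
\[
\sum_{w_*}\Prob(w_0,w_*\in\cL)\ll\Prob(w_0\in\cL)\,(K/|\beta|)^b/I .
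\]
Now sum over $w_0$ using (a).
\end{proof}

Let $a\le n$, let $A$ consist of the first $a$ columns of $u$, and let $D$ be the size of the kernel of $A$ on $(\Z/k)^a$. Conditionally on $A$, the law of $L^\sharp$ is $\Gamma_a$-invariant. The heads of $L^\sharp$ form a subgroup of index $D$ in $\Z^a$, so $I=R^m/D$. Thus the lemma applies to $L^\sharp$, conditionally on $A$, with
\begin{equation}\label{index}
K^b/I\lesssim DR^{-a}\qquad(K\lesssim R).
\end{equation}
Moreover, by Lemma~\ref{elem}(a),
\begin{equation}\label{ED}
\E D=\sum_{z\in(\Z/k)^a}\Prob(Az\equiv0)\ll\sum_z\ord(z)^{-n}\le\tau(k).
\end{equation}

\section{Orbits of the stabilizer of a vector}\label{secorbit}
For $j\ge2$, $1\le i<j$ and $q\ge1$, the normalized Hecke operator of type $(j,i,q)$ averages a function on $X_j$ over the rescaled sublattices with quotient $(\Z/q)^i$. It commutes with $\SL_j(\R)$. On functions of mean zero, the operator of type $(j,1,q)$ has $L^2$-norm
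\begin{equation}\label{cou}
\ll q^{-1/2+\eps}\quad(j\ge3),\qquad\ll q^{-1/2+7/64+\eps}\quad(j=2);
\end{equation}
see \cite{COU,KS}. Put $\delta_m=1/2$ for $m\ge4$, and $\delta_3=1/4$.

Let $\Psi(x,\omega)$ be a tame function, with $\omega\in x^*$ primitive. The stabilizer of $\omega$ acts transitively on the lattices $x$ having $\omega$ as a primitive dual vector, and it preserves a probability measure on them. Let $\bar\Psi(\omega)$ be the mean of $\Psi(\cdot,\omega)$ for this measure, and let $\Psi^\circ=\Psi-\bar\Psi$. Taking this mean commutes with Lie derivatives. Fix $K\lesssim R$ such that $\Psi$ vanishes for $|\omega|>K/R$.

The group $\Gamma_1$ acts by $(\gamma L,w\gamma^{-1})$ on the pairs $(L,w)$ with $w$ primitive in $L^\sharp$. It preserves the head $r\in\Z$ of $w$.

\begin{proposition}\label{orbit}
Let $\cO$ be an orbit with head $r\ne0$, and let $\rho$ be the largest divisor of $r$ coprime to $k$. Then
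\[
\Bigl|\sum_{(L,w)\in\cO}\Psi^\circ(L/s,w/R)\Bigr|\lesssim\rho^{-\delta_m}\,\#\{(L,w)\in\cO:|w|\le K\}.
\]
\end{proposition}

The use of Kloosterman sums and Hecke operators in the proof is modelled on \cite{LM,EHL}.

\begin{proof}
We may assume $|r|\le K$. Put $V=(K/|r|)^{m-1}$.

\emph{Coordinates.} Let $\pi:\R^m\to\R^{m-1}$ delete the first coordinate. To a pair $(x,\omega)$ with $\omega=(r/R)(1,t)$ we attach
\[
t\in\R^{m-1},\qquad\Delta=\pi(x\cap\ker\omega),\qquad\eta=\pi(z)\in\R^{m-1}/\Delta,
\]
where $z\in x$ satisfies $\omega z=1$. These data determine the pair, and $\Delta$ has covolume $|r|/R$. The matrix $\smat{1&t_0\\0&h}$ acts by
\[
(t,\Delta,\eta)\mapsto((t-t_0)h^{-1},h\Delta,h\eta).
\]
The stabilizer of $\omega$ acts on $(\Delta,\eta)$ as the special affine group. So for each $t$ the function $\Psi^\circ(t,\cdot,\cdot)$ has Haar mean zero.

Reducing $t$ modulo $\Z^{m-1}$ turns $\cO$ into a finite $\SL_{m-1}(\Z)$-orbit $\bar\cO$ of triples, and $\#\{(L,w)\in\cO:|w|\le K\}\ge V|\bar\cO|$. In this proof $\E$ denotes the mean over $\bar\cO$. By Poisson summation the sum to be estimated is
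\[
|\bar\cO|\sum_{j\in\Z^{m-1}}\E\,e(tj)\Psi_j(\Delta,\eta),\qquad
\Psi_j(\Delta,\eta)=\int\Psi^\circ(t,\Delta,\eta)e(-tj)\,dt .
\]
Expand $\Psi_j(\Delta,\eta)=\sum_{\zeta\in\Delta^*}\Psi_{j,\zeta}(\Delta)e(\zeta\eta)$. We claim that for every $\Delta$
\begin{equation}\label{coef}
\sum_{\zeta}\cont(\zeta)\,|\Psi_{j,\zeta}(\Delta)|\lesssim V(1+|j|)^{-m-1}.
\end{equation}
Indeed, on the support of $\Psi$ the lattice $x\cap\ker\omega$ has a basis of vectors $z_i$ of length $\lesssim1$. The group $\{I+\lambda z_i\omega\}$ fixes $t$ and $\Delta$ and moves $\eta$ by $\lambda\pi(z_i)$. Derivatives in $t$ are Lie derivatives as well. So the derivatives of $\Psi^\circ$ in $t$, and in $\eta$ with respect to this basis, are $\lesssim1$. The $t$-support has volume $\ll V$, and integration by parts gives \eqref{coef}.

The map $\Psi\mapsto\Psi_0$ commutes with $\SL_{m-1}(\R)$. Hence \eqref{coef} with $j=0$ also holds for the $\SL_{m-1}(\R)$-derivatives of $\Psi_0$ of order at most $m^2$.

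\emph{A symmetry of $\bar\cO$.} Let $(t,\Delta,\eta)$ come from $(L,w)$ with $w=(r,w')$. Then $t=w'/r$, $s\Delta\subset\Z^{m-1}$ and $s\eta\in\Z^{m-1}/s\Delta$. Write $t=t_1+t_2$ and $\eta=\eta_1+\eta_2$, where $t_1,\eta_1$ are killed by a power of $k$, and $t_2,\eta_2$ have order coprime to $k$.

At primes not dividing $k$, both $L$ and $L^\sharp$ agree with $\Z^m$. So $w'$ is primitive modulo $\rho$, the map $z\mapsto w'z$ identifies the prime-to-$k$ part of $\Z^{m-1}/s\Delta$ with $\Z/\rho$, and $w'(s\eta)\equiv k\pmod\rho$. In particular $t_2$ and $\eta_2$ have order exactly $\rho$.

Let $c\in(\Z/\rho)^\times$. Since $m-1\ge2$, there is $h\in\SL_{m-1}(\Z)$ congruent to $I$ modulo a high power of $k$ with $w'h^{-1}\equiv cw'\pmod\rho$. It follows that
\begin{equation}\label{sym}
(t_1+t_2,\Delta,\eta_1+\eta_2)\mapsto(t_1+ct_2,\Delta,\eta_1+c^{-1}\eta_2)
\end{equation}
is a permutation of $\bar\cO$.

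\emph{The terms $j\ne0$.} Average over \eqref{sym}, and apply \eqref{weil} modulo $\rho$ together with \eqref{coef}. This gives
\[
|\E\,e(tj)\Psi_j|\lesssim V(1+|j|)^{-m-1}\,\E\ord(t_2j)^{-1/2}.
\]
The point $t_2$ is uniformly distributed among the points of order $\rho$. By Lemma~\ref{elem}(a) for $(m-1,1,\rho)$ and Cauchy--Schwarz, the last mean is $\lesssim(|j|/\rho)^{1/2}$. So these terms contribute $\lesssim V|\bar\cO|\rho^{-1/2}$.

\emph{The term $j=0$.} The function $h\mapsto\E\Psi_0(h\Delta,h\eta)$ descends to $X_{m-1}$, and we need its value at $x_0$. Write it as $\varphi_0+\varphi_1$, where $\varphi_0$ comes from $\zeta=0$.

The orbit of $s\Delta$ consists of all sublattices of $\Z^{m-1}$ with given elementary divisors. So $\varphi_0$ is obtained from the mean zero function $\Psi_{0,0}$, after rescaling, by the Hecke operator of type $(m-1,1,\rho)$ followed by a normalized Hecke operator at the primes dividing $k$. By \eqref{cou}, $\|\varphi_0\|_2\lesssim V\rho^{-\delta_m}$.

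For $\varphi_1$, averaging over \eqref{sym} and using Lemma~\ref{elem}(b) gives
\[
|\varphi_1(h)|\lesssim\E\sum_{0\ne\zeta\in(h\Delta)^*}|\Psi_{0,\zeta}(h\Delta)|\ord(\zeta h\eta_2)^{-1}.
\]
Integrate over $X_{m-1}$. The pair $(h\Delta,h\eta_2)$ is then distributed invariantly on the homogeneous space of lattices with a marked point of order $\rho$. So, given the lattice, the point is uniform. Lemma~\ref{elem}(a) and \eqref{coef} yield $\|\varphi_1\|_1\lesssim V/\rho$.

The same bounds hold for the Lie derivatives of $\varphi_0$ and $\varphi_1$, and the Sobolev inequality finishes the proof.
\end{proof}

\section{Hecke friends}\label{sechecke}
Let $T_k$ be the Hecke operator of type $(m,n,k)$, so that $T_kf(x_0)=\E f(L/s)$.

\begin{theorem}\label{hecke}
There is $\kappa=\kappa(m)$ such that for every smooth $f$ on $X_m$ with bounded derivatives,
\[
\Bigl|T_kf(x_0)-\int f\Bigr|\ll_m\tau(k)^{m^2}k^{-\vartheta_*}\|f\|_{C^\kappa}.
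\]
\end{theorem}

Passing to dual lattices replaces $L/s$ by $L^\sharp/R$, and so interchanges $n$ and $m-n$. \emph{In this section we therefore assume $n\le m/2$.}

\subsection{The spectrum}
By the work of Langlands (see \cite{MW2}) and of M\oe glin and Waldspurger \cite{MW1}, $L^2(X_m)$ is an orthogonal sum of subspaces invariant under $\SL_m(\R)$ and the Hecke operators. They are indexed by collections of \emph{blocks} $(\pi_i,b_i)$. Here $\pi_i$ is a unitary cuspidal representation of $\GL_{a_i}$, unramified at all primes, and $\sum a_ib_i=m$. We call $(a_i,b_i)$ the shape of the block and $a_ib_i$ its size.

On such a subspace the Hecke operators at $p$ act as multiplication operators, through Satake parameters $\alpha=(\alpha_1,\dots,\alpha_m)$. The \emph{exponents} $\log_p|\alpha_j|$ are the numbers
\[
\frac{b_i+1}2-j+\nu_{i,l}\qquad(1\le j\le b_i,\ 1\le l\le a_i).
\]
For each $i$, the exponents $\nu_{i,l}$ of $\pi_i$ at $p$ are symmetric about $0$ and satisfy $|\nu_{i,l}|<1/2$ \cite{JS}. They vanish if $a_i=1$. They are bounded by $7/64$ if $a_i=2$, and by $\theta_3$ if $a_i=3$ \cite{KS}.

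The single shape $(1,m)$ gives the constants. The pair of shapes $(1,m-1),(1,1)$ gives the \emph{Epstein space} $\cE$. Let $\cH$ be the sum of all other subspaces, and let $\cH_1\subset\cH$ be the part in which every $a_i=1$.

\begin{lemma}\label{gap}
The norm of $T_k$ on $\cH$ is at most $\tau(k)^{m^2}k^{-\vartheta_*}$. If $k$ is a product of a fixed number of distinct primes, all tending to infinity, then the norm on $\cH_1$ is at most $(1+o(1))k^{-\vartheta}$.
\end{lemma}
\begin{proof}
Since $T_k$ is multiplicative in $k$, consider $k=p^e$. Its eigenvalue is
\[
p^{en(m-n)/2}P_{(e^n)}(\alpha;1/p)/\deg T_k,\qquad\deg T_k\ge p^{en(m-n)},
\]
where $P_{(e^n)}$ is a Hall--Littlewood polynomial \cite[V.3]{Mac}. This polynomial is a sum of monomials indexed by the semistandard tableaux of shape $(e^n)$, with coefficients in $[0,1]$ \cite[III.5]{Mac}. Let $\sigma$ be the sum of the $n$ largest exponents. The eigenvalue is then at most $(e+1)^{m^2}p^{-e\delta}$ in absolute value, where
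\[
\delta=n(m-n)/2-\sigma .
\]
We show that $\delta\ge\vartheta_*$. If $m=3$, then $\sigma\le\max(7/64,\theta_3)$ on $\cH$, as required, and $\delta=1$ on $\cH_1$. Let $m\ge4$.

In a block of size $m'$, any $n'$ exponents have sum at most $n'(m'-n')/2$. This is clear if $a_i=1$. Otherwise the exponents have sum zero and are bounded by $b_i/2\le m'/4$, which suffices. By addition, the same inequality holds for any union of blocks.

Suppose that the blocks can be divided into two groups, each of size at least $2$. Let group $i$ contain $n_i$ of the $n$ largest exponents and $c_i$ of the others. Then $2\delta\ge n_1c_2+n_2c_1$. If one of these four numbers vanishes, the right side is at least $2n$. Otherwise it is at least $m-2$. Hence
\begin{equation}\label{two}
\delta\ge\min(n,\,m/2-1)\ge\vartheta,
\end{equation}
and the last inequality is strict unless $(m,n)=(4,2)$.

If no such division exists, there is a block of shape $(a,b)$ with $ab\in\{m-1,m\}$. On $\cH$ it has $a\ge2$. We must check that
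\[
2\sigma/n\le(m-n)(m-2)/m,
\]
and the right side is at least $m/2-1$. If $a\ge3$, then $2\sigma/n\le b\le\lfloor m/3\rfloor\le m/2-1$. If $a=2$, the two largest exponents have sum $b-1\le m/2-1$, which settles $n\ge2$. If $a=2$ and $n=1$, then $2\sigma\le m/2-1+7/32$, while the right side is at least $m/2-1/2$. This proves the first claim.

For $m\ge4$, the estimate \eqref{two} applies throughout $\cH_1$. So the second claim needs proof only for $(m,n)=(4,2)$. There $P_{(1,1)}=\sum_{i<j}\alpha_i\alpha_j$, and all $|\alpha_i|\le p^{1/2}$, with at most two of them exceeding $1$. So the eigenvalue of $T_p$ is at most $p^{-1}(1+O(p^{-1/2}))$ in absolute value.
\end{proof}

\subsection{The Epstein space}
For even $\phi\in C_c(\R^m\smallsetminus\{0\})$ let
\[
\Theta\phi(x)=\sum_{z\in x\text{ primitive}}\phi(z)-\frac1{\zeta(m)}\int\phi .
\]
As $m\ge3$, the formulas of Siegel and Rogers \cite[Theorem 5]{Ro} give $\int\Theta\phi=0$ and $\|\Theta\phi\|_2^2=2\zeta(m)^{-1}\|\phi\|_2^2$. So $\Theta$ extends to an $\SL_m(\R)$-equivariant multiple of an isometry on the even functions in $L^2(\R^m)$.

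Its image is $\cE$, by the usual contour shift. Let $\phi$ be a smooth radial function times an even spherical harmonic $P$. Mellin inversion expresses the sum over $z$ as an integral, over $\operatorname{Re}\varsigma=m+1$, of the Eisenstein series
\[
\sum_{z\in x\text{ primitive}}P(z/\|z\|)\|z\|^{-\varsigma}.
\]
This series is an Epstein zeta function divided by $\zeta(\varsigma)$. As $m/2>1$, it grows polynomially in the strip $m/2\le\operatorname{Re}\varsigma\le m+1$, and its only possible pole there is $\varsigma=m$. Moving the contour to $\operatorname{Re}\varsigma=m/2$ exhibits $\Theta\phi$ as a wave packet in $\cE$, and these wave packets span a dense subspace.

Let $f_\cE$ be the orthogonal projection of $f$ to $\cE$. For $q\mid k$ let $P_q=\Prob(\ord(ue_1)=q)$. By Lemma~\ref{elem}(a), $P_q\ll(q/k)^n$.

\begin{lemma}\label{epstein}
For $f$ as in Theorem~\ref{hecke} there is a continuous function $E$ on $(0,\infty)$, independent of $k$, with $E(1)=f_\cE(x_0)$ and
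\[
T_kf_\cE(x_0)=\sum_{q\mid k}P_q\,E(q/s),\qquad
|E(\lambda)|\ll\|f\|_{C^\kappa}\min(\lambda^{-1},\lambda^{-m/2}).
\]
Moreover $E(\lambda)=o(\lambda^{-1})$ as $\lambda\to0$, and $E(\lambda)=o(\lambda^{-m/2})$ as $\lambda\to\infty$.
\end{lemma}
\begin{proof}
Let $\|f\|_{C^\kappa}=1$. Computing the adjoint of $\Theta$ by unfolding, we find $f_\cE=\Theta\phi$, where $2\phi(z)$ is the mean of $f-\int f$ over the lattices containing $z$ as a primitive vector. The map $f\mapsto\phi$ commutes with Lie derivatives. So the Lie derivatives of $\phi$ of order at most $\kappa$ are $O(1)$ both in $L^\infty$ and in $L^2$.

Use a smooth dyadic partition of unity to write $\phi=\sum_{Y\in2^\Z}\phi_Y(\cdot/Y)$, with all $\phi_Y$ even and supported in one fixed annulus. Let $A_Y$ be the ordinary $C^{m+1}$-norm of $\phi_Y$. The Lie algebra spans the tangent space at every nonzero point. So the Sobolev inequality on the annulus gives
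\begin{equation}\label{AY}
A_Y\ll\min(1,Y^{-m/2}),\qquad A_Y=o(Y^{-m/2})\quad(Y\to\infty).
\end{equation}
The dyadic series converges in $L^2$ together with its Lie derivatives. Its image under $\Theta$ therefore converges locally uniformly.

Define $E(\lambda)=\Theta[\phi(\lambda\,\cdot)](x_0)$. Every primitive vector of $L$ is $qz$ for a unique primitive $z\in\Z^m$, where $q=\ord(uz)$. The law of $\ord(uz)$ does not depend on $z$. This gives the formula for $T_kf_\cE(x_0)$, first for each dyadic piece and then for $\phi$. The constant terms match because $T_k$ preserves integrals.

By M\"obius inversion,
\[
\Theta[\phi_Y(\cdot/Z)](x_0)=\sum_{h\ge1}\mu(h)\,G_Y(h/Z),\qquad
G_Y(t)=\sum_{z\in\Z^m}\phi_Y(tz)-t^{-m}\int\phi_Y .
\]
We have $G_Y(t)\ll A_Yt$ for $t\le1$ by Poisson summation, and trivially $G_Y(t)\ll A_Yt^{-m}$ for $t\ge1$. So the sum over $h$ is $\ll A_Y\min(Z,Z^m)$, and
\[
|E(\lambda)|\ll\sum_YA_Y\min\bigl(Y/\lambda,(Y/\lambda)^m\bigr).
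\]
Since $m\ge3$, this and \eqref{AY} give the stated bound, the continuity of $E$, and the claim as $\lambda\to\infty$.

Finally, $tG_Y'(t)$ is a function of the same form as $G_Y$. So for fixed $Y$ the sum over $h$ is $o(Z)$ as $Z\to\infty$, by partial summation and the prime number theorem. The claim as $\lambda\to0$ follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{hecke}}
Write $f=\int f+f_\cE+f_\cH$. The projections and $T_k$ commute with Lie derivatives. So Lemma~\ref{gap} and the Sobolev inequality give the required bound for $T_kf_\cH(x_0)$.

With $\lambda=q/s$ we have $(q/k)^n=k^{-\vartheta}\lambda^n$. As $1\le n\le m/2$, Lemma~\ref{epstein} gives
\[
|T_kf_\cE(x_0)|\ll\|f\|_{C^\kappa}\,k^{-\vartheta}\sum_{q\mid k}\min(\lambda^{n-1},\lambda^{n-m/2})\le\|f\|_{C^\kappa}\,\tau(k)k^{-\vartheta}.\qed
\]

\begin{remark}\label{gl3}
Theorem~\ref{hecke} applies to cusp forms. Proving it for $m=3$ with exponent $2/3$ would therefore bound the $p$-th Hecke eigenvalue of a cusp form for $\SL_3(\Z)$ by $O(p^{1/3})$, which goes beyond \cite{KS}.
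\end{remark}

\section{Proof of Theorem~\ref{main}}\label{secproof}
By \S\ref{reduction} and Theorem~\ref{hecke}, it remains to bound \eqref{S} by $\lesssim R^{-n}$. Any $1\le n<m$ is now allowed. Note that $k^{-n}\le k^{-n}s\le R^{-n}$. Note also that for $g\in\GL_n(\Z/k)$, the substitution $u\mapsto gu$ fixes $L$ and replaces $v$ by $vg^{-1}$.

\subsection{Step 1}
Consider the term $w=0$, in which $N\ne0$. Average over $g$ and apply Lemma~\ref{elem}(b). Then apply Lemma~\ref{elem}(a) to a nonzero column of $N$. The contribution is $\lesssim\E\ord(uN)^{-n}\lesssim k^{-n}$.

\subsection{Step 2}
Consider the $w$ of rank at least two, so that $n\ge2$. After a change of basis, only the first $n$ rows of $N$ are nonzero. Then $\tr(uN)$ depends only on the matrix $A$ formed by the first $n$ columns of $u$. We use \S\ref{seccount} with $a=n$.

Split the sum according to the first pair $(i,i')$ for which the rows $w_i,w_{i'}$ are independent, and fix this pair. The terms in which $w_i$ has head $0$ contribute $\lesssim R^{-n}\E D\lesssim R^{-n}$, by Lemma~\ref{count}(a), \eqref{index} and \eqref{ED}. Let $\sum'$ run over the other terms, and put
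\[
F(A)=\E\Bigl[\sum\nolimits'_w\Phi(L/s,w/R)\,e(\tr(wv)/k)\Bigm|A\Bigr].
\]
It suffices to bound $\E|F(A)|$. For fixed $A$ and $g\in\GL_n(\Z/k)$,
\[
F(gA)=\sum_{B\in\Mat_n(\Z/k)}c_B\,e(\tr(Bg^{-1})/k),\qquad
c_B=\E\Bigl[\sum\nolimits'_{w:\,wv\equiv B}\Phi(L/s,w/R)\Bigm|A\Bigr].
\]
Tameness gives $\sum_B|c_B|\lesssim1$.

If $wv\equiv B$, then $w\equiv Bu$, so the heads of the rows of $w$ are congruent to the rows of $BA$. As $|w|\lesssim R$, we have $|w|<k/2$, and so $B$ determines these heads. Given $L$, $w_i$ and $w_{i'}$, there are $\lesssim1$ choices for the other rows. Hence $|c_B|\lesssim D^2R^{-2n}$ by Lemma~\ref{count}(b) and \eqref{index}.

We have $|\GL_n(\Z/k)|\gtrsim k^{n^2}$. So by Parseval's identity on $\Mat_n(\Z/k)$, the mean of $|F(gA)|^2$ over $g$ is
\[
\lesssim\sum_B|c_B|^2\lesssim D^2R^{-2n}.
\]
The law of $A$ is invariant under $g$. Therefore $\E|F(A)|\lesssim R^{-n}\E D\lesssim R^{-n}$.

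\subsection{Step 3}
A frequency of rank one is $\ell\beta\omega$, where $\ell\ge1$, $\beta\in\Z^n$ is a primitive column, and $\omega\in x^*$ is primitive. This form is unique up to a simultaneous change of sign of $\beta$ and $\omega$. On the support of $\Phi$ we have $\ell,|\beta|\lesssim1$. Fix $\ell$ and $\beta$, and make $\beta=e_1$ by a change of basis. We must bound
\begin{equation}\label{S1}
S_1=\E\sum_{w\in L^\sharp\text{ primitive}}\Psi(L/s,w/R)\,e\Bigl(\frac{\tr(uN)+\ell wv_1}k\Bigr),
\end{equation}
where $\Psi$ is tame, $w$ is now a single row, and $v_1$ is the first column of $v$. Choose $K\lesssim R$ as in \S\ref{secorbit}.

Let $u_1$ be the first row of $u$ and $u'$ the remaining rows. Let $N_1$ be the first column of $N$ and $N'$ the remaining columns. Let $\psi(L,w)$ be the conditional expectation, given $L$, of the exponential in \eqref{S1}. The substitution $u\mapsto\smat{c&t\\0&g'}u$ turns the numerator of the phase into
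\[
c\,u_1N_1+t\,u'N_1+\tr(g'u'N')+c^{-1}\ell wv_1 .
\]
Averaging over $c$, $t$ and $g'$ gives
\begin{equation}\label{psi}
|\psi(L,w)|\lesssim\E\Bigl[\one_{u'N_1\equiv0}\,\ord(u'N')^{1-n}\,|\Kl_k(u_1N_1,\ell wv_1)|\Bigm|L\Bigr].
\end{equation}
For $n=1$ the first two factors are absent. We dispose of three cases.

\emph{Case 1: $N=0$.} Averaging over all of $\GL_n(\Z/k)$ gives $|\psi|\lesssim\ord(wv)^{-n}=\ord(w)^{-n}$, with orders taken modulo $k$. All vectors of order $q$ are equally likely to lie in $L^\sharp$, so each does so with probability $\ll q^{n-m}$. There are $\lesssim(Rq/k)^m$ nonzero integer vectors of order $q$ with $|w|\le K$. Hence $|S_1|\lesssim(R/k)^m=k^{-n}$.

\emph{Case 2: $N_1$ and another column $N_j$ are independent.} Here $n\ge2$. For $q\mid k$, the vectors $N_1$ and $qN_j$ generate a subgroup of $(\Z/k)^m$ of size $\gtrsim k^2/q$. By \eqref{psi} and Lemma~\ref{elem}(a),
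\[
|S_1|\lesssim\sum_{q\mid k}q^{1-n}\,\Prob(u'N_1\equiv u'qN_j\equiv0)\lesssim k^{2-2n}\le k^{-n}.
\]

\emph{Case 3: $N_1=0$ and $N\ne0$.} After a change of basis in $\Z^m$, some column of $N'$ is a nonzero multiple of $e_1$. Let $y=ue_1$ and $y'=u'e_1$. By \eqref{psi} and Lemma~\ref{elem}(b),
\[
|S_1|\lesssim\E\Bigl[\ord(y')^{1-n}\sum_{q\mid k}q^{-1}\,\#\{0\ne w\in\cL_q:|w|\le K\}\Bigr],
\]
where $\cL_q=\{w\in L^\sharp:qwv_1\equiv0\}$.

The lattice $\cL_q$ is spanned by $(k/q)u_1$, the rows of $u'$, and $k\Z^m$. Given $y$, its law is $\Gamma_1$-invariant, and its heads form a fixed group $r_0\Z$ with $r_0\mid k$. So Lemma~\ref{count}(a) applies with $a=1$ and $I=R^mk/(qr_0)$. The conditional expectation of the count is
\[
\lesssim(1+R/r_0)R^{m-1}/I\ll qs/k .
\]
Since $\E\ord(y')^{1-n}\lesssim k^{1-n}$, we get $|S_1|\lesssim k^{-n}s$.

\subsection{Step 4}
In the remaining case, $N_1\ne0$ and all columns of $N$ are proportional to it. After a change of basis in $\Z^m$ we have $N=e_1\nu$, where $\nu$ is an integer row with $|\nu|\lesssim1$ and $\nu_1\ne0$. With $y=ue_1$ and $y'=u'e_1$ as before, $\tr(uN)=\nu y$. So $\psi$ is constant on $\Gamma_1$-orbits. Write $\Psi=\Psi^\circ+\bar\Psi$ as in \S\ref{secorbit}.

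\subsubsection{The contribution of $\Psi^\circ$}
The head $r$ of $w$ satisfies $r\equiv(wv)y$. If $\nu_1y'\equiv0$, it follows that $\nu_1r\equiv(wv_1)\nu_1y_1$, and so $\gcd(\nu_1y_1,k)\lesssim\gcd(r,k)$. Combine \eqref{psi} with \eqref{weil}. Then apply Lemma~\ref{count}(a) and \eqref{index} with $a=1$, where $D=\gcd(y,k)$. We get
\begin{equation}\label{mass}
\begin{aligned}
\E\sum_{\substack{0<|w|\le K\\ \text{head }r}}|\psi(L,w)|
&\lesssim\Bigl(\frac{\gcd(r,k)}k\Bigr)^{1/2}R^{-1}\,\E\bigl[\one_{\nu_1y'\equiv0}\gcd(y,k)\bigr]\\
&\lesssim k^{1/2-n}R^{-1}\gcd(r,k)^{1/2}.
\end{aligned}
\end{equation}
In the last step we used that $y$ takes each value with probability $\ll k^{-n}$.

So $r=0$ contributes $\lesssim k^{1-n}/R=k^{-n}s$. For $r\ne0$, write $|r|=r_1\rho$ with $\rho$ as in Proposition~\ref{orbit}. The lattice $L$ is uniformly distributed and $\psi$ is constant on orbits, so the proposition improves \eqref{mass} by the factor $\rho^{-\delta_m}$. There are $\lesssim1$ integers $r_1\le K$ composed of primes dividing $k$, and $\gcd(r,k)\le r_1$. So the total over $r\ne0$ is
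\[
\lesssim k^{1/2-n}R^{-1}\sum_{r_1}r_1^{1/2}(K/r_1)^{1-\delta_m}\lesssim k^{1/2-n}R^{-\delta_m}=k^{-n}s^{1/2}R^{1/2-\delta_m}.
\]
This is at most $k^{-n}s$. For $m\ge4$ that is clear, and for $m=3$ it follows from $R\le s^2$.

\subsubsection{The contribution of $\bar\Psi$}
The function $\bar\Psi$ is supported where $1\lesssim|\omega|\lesssim1$, so its ordinary derivatives of order at most $2m$ are $\lesssim1$. Hence $\check\Psi(z)=\int\bar\Psi(\omega)e(\omega z)\,d\omega$ satisfies $|\check\Psi(z)|\lesssim\prod_i(1+|z_i|)^{-2}$. By M\"obius inversion and Poisson summation over $L^\sharp$, the contribution equals
\begin{equation}\label{dual}
\sum_{h\le K}\frac{\mu(h)}{h^m}\sum_{z\in\Z^m}\check\Psi\Bigl(\frac z{hs}\Bigr)\,\E\bigl[e(\nu y/k)\one_{uz\equiv h\ell e_1}\bigr].
\end{equation}
Detect the congruence by characters, indexed by rows $\lambda\in(\Z/k)^n$. The law of $u$ is invariant under right multiplication by $\GL_m(\Z/k)$, and $\ord(Zu)=\ord(Z)$ for every $m\times n$ matrix $Z$. So Lemma~\ref{elem}(b) with $j=m$ bounds the expectation in \eqref{dual} by
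\[
k^{-n}\sum_\lambda\bigl|\E\,e\bigl(\tr(u(e_1\nu-z\lambda))/k\bigr)\bigr|
\lesssim k^{-n}\sum_{q\mid k}q^{-m}\,\#\{\lambda:z\lambda\equiv e_1\nu\bmod k/q\}.
\]
Write $z=(z_1,z')$, and suppose that the last congruence has a solution. Its first column shows that $\nu_1z'\equiv0\bmod k/q$ and that $\gcd(z_1,k/q)$ divides $\nu_1$. Its first row then shows that there are $\lesssim q^n$ solutions. The sum of $|\check\Psi(z/hs)|$ over these $z$ is $\lesssim hs(1+hsq/k)^{m-1}$. Using $s^m=k^n$, we find that \eqref{dual} is
\[
\lesssim k^{-n}\sum_{h\le K}\sum_{q\mid k}\bigl(h^{1-m}q^{n-m}s+s^mq^{n-1}k^{1-m}\bigr)
\lesssim k^{-n}s+Rk^{n-m}.
\]
Finally, $Rk^{n-m}=R^{1-m}\le R^{-n}$. This completes Step 4. As $\eps$ is arbitrary, Theorem~\ref{main} follows.\qed

\section{Proof of Theorem~\ref{sharp}}\label{secsharp}
We use a function $f$ pulled back from $X_m$, so that $\Err_k(f)=T_kf(x_0)-\int f$. By duality we may assume $n\le m/2$.

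Let $U_0<\SL_m(\R)$ be the group of upper triangular unipotent matrices. Consider the pseudo-Eisenstein series
\[
\sum_{\gamma\in\SL_m(\Z)/U_0(\Z)}\varphi(g\gamma),\qquad\varphi\in C_c^\infty(\SL_m(\R)/U_0).
\]
They are smooth and compactly supported on $X_m$, and they form a translation invariant space. By the decomposition according to cuspidal support \cite[II.2]{MW2}, the closure of this space is $\mathbb C\oplus\cE\oplus\cH_1$. Since $\cE\ne0$, one of them, $f$, has $f_\cE(x_0)\ne0$.

Fix $j\ge1$, and let $k$ be the product of the first $mj$ primes after $P$, where $P\to\infty$. These primes are all asymptotic to $P$. Hence $s\sim P^{nj}$, and $P_q\sim(q/k)^n$ for each $q\mid k$. With $\lambda=q/s$ this gives $k^\vartheta P_q\sim\lambda^n$.

If $q$ has exactly $nj$ prime factors, then $\lambda\to1$. Otherwise $\lambda$ tends to $0$ or to $\infty$, and then $\lambda^nE(\lambda)\to0$ by Lemma~\ref{epstein}. Therefore
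\[
k^\vartheta\,T_kf_\cE(x_0)\longrightarrow\binom{mj}{nj}f_\cE(x_0).
\]
On the other hand $f_\cH\in\cH_1$. By the second part of Lemma~\ref{gap} and the Sobolev inequality, $\limsup_Pk^\vartheta|T_kf_\cH(x_0)|\le C_f$, with $C_f$ independent of $j$. Thus
\[
\limsup_{k\to\infty}k^\vartheta|\Err_k(f)|\ge\binom{mj}{nj}|f_\cE(x_0)|-C_f
\]
for every $j$, and the theorem follows.\qed

\section{Proof of Corollary~\ref{shapes}}
For a row $t\in\R^m$ let
\[
g_t=(1+\|t\|^2)^{-1/(2m)}(I+t^{\mathsf T}t)^{1/2}\in\SL_m(\R).
\]
With $t=u/k$, the map $z\mapsto(z,-tz)$ carries $L$ onto $\Lambda_{(u,k)}$ and has Gram matrix $I+t^{\mathsf T}t$. So $[\Lambda_{(u,k)}]$ is the shape of $g_t(L/s)$. Now apply Theorem~\ref{main} to
\[
f(x_t,(x,v))=\sum_{j\in\Z^m}\chi(t+j)\,\varphi(g_{t+j}x).
\]
This function is smooth and compactly supported, and its integral is $\int\chi\int\varphi$.\qed

\end{document}
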